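\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\Xcs}{\mathcal X^{\mathrm{cs}}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ogr}{\overline{\mathrm{gr}}}
\newcommand{\Igr}{\mathcal I_{\mathrm{gr}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Grad}{Grad}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
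\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[teo]{Assumption}
\newtheorem{ex}[teo]{Example}
\newtheorem{rmk}[teo]{Remark}

\title[Intrinsic Non-Reductive GIT with Equidimensional Inertia]{Intrinsic Non-Reductive Geometric Invariant Theory with Equidimensional Inertia, and a Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cooper and Modin construct moduli spaces for an algebraic stack with a weak action of $\Theta=[\A^1/\Gm]$ when the center has a good moduli space and the retraction onto the center has flat inertia. We construct these moduli spaces, and prove their Hilbert--Mumford criterion, when the center has only an adequate moduli space and the inertia has only locally constant dimension. Flatness remains a hypothesis only for non-reduced stacks in characteristic $0$, where it cannot be omitted. We also prove that constancy of dimension is necessary. In particular, it is a necessary and sufficient condition for the $\widehat U$-Theorem on reduced schemes, in every characteristic.
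\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article identifies the condition on unipotent automorphisms that underlies the intrinsic non-reductive Geometric Invariant Theory (GIT) of Cooper and Modin \cite{CM}. We extend their main theorem from flat to equidimensional inertia, and from good to adequate moduli spaces. We then prove a converse. The extension matters in positive and mixed characteristic, while the converse appears to be new over the complex numbers as well.

\subsection{Background and Previous Work}

\subsubsection{Unipotent Stabilizers in Non-Reductive GIT}

Let $H=U\rtimes L$ act on a scheme $X$, and suppose that a central cocharacter of $L$ contracts $U$ to the identity and $X$ to its fixed locus. In characteristic $0$, the $\widehat U$-Theorem of B\'erczi--Doran--Hawes--Kirwan \cite{BDHK16,BDHK18} produces quotients for such actions under conditions on the stabilizers in $U$. Qiao \cite{Qiao} extended it to non-reduced schemes, and Hamilton--Hoskins--Jackson \cite{HHJ} to a relative setting. As explained in \cite[Section 4.1]{CM}, the conditions used in these works all make the $U$-stabilizer group scheme flat.

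\subsubsection{The Intrinsic Theory}

The intrinsic counterpart of $[X/H]$ is a stack $\cX$ with a weak action of $\Theta=[\A^1/\Gm]$, such as a $\Theta$-stratum in the sense of Halpern-Leistner \cite{HL14,HL20}. Such a stack retracts onto its center by a morphism $\gr:\cX\to\cZ$. Modin \cite{Modin} proved that if the relative inertia $\Igr$ is flat, then the rigidification of $\cX$ along $\Igr$ is affine over $\cZ$. Suppose moreover that $\cX$ is locally Noetherian and that $\cZ$ has a good moduli space. The main theorem of Cooper--Modin \cite[Theorem 1.1]{CM} then attaches to an invertible sheaf a moduli space of semistable points, and describes these points by a Hilbert--Mumford criterion.

\subsubsection{What Flatness and Goodness Exclude}

Both hypotheses are restrictive outside characteristic $0$. Unipotent stabilizers of constant dimension need not be flat, even on a smooth variety, and there may be no flat subgroup of the same dimension along which to rigidify (Example \ref{ex:nonflat}). Also, GIT quotients by reductive groups are in general only adequate moduli spaces \cite{Alper}. The proof in \cite{CM} uses the \'etale local structure of good moduli spaces. For this reason the adequate case is left open in \cite[Section 1.4]{CM}, where a treatment of quotient stacks is announced.

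\subsection{Main Results}\label{sec:results}

Let $B$ be a quasi-separated scheme. Throughout, $\cX$ is an algebraic stack, locally of finite presentation and with affine diagonal over $B$, equipped with a weak $\Theta$-action. We write $\cZ$ for the center, $\gr:\cX\to\cZ$ for the retraction and $\sigma:\cZ\to\cX$ for the zero section. Put
$$\delta(x):=\dim\mathcal I_{\gr,x}.$$
In place of the rigidification we use the factorization
$$\cX\xrightarrow{\ \rho\ }\Xcs:=\underline{\Spec}_{\cZ}(\gr_*\cO_{\cX})\xrightarrow{\ \ogr\ }\cZ,$$
which always exists.

\begin{ass}\label{ass}
This consists of two conditions.
\begin{enumerate}
\item[(E1)] The function $\delta$ is locally constant on $|\cX|$.
\item[(E2)] The group $\Igr$ is flat over $\cX_\Q:=\cX\times\Spec\Q$.
\end{enumerate}
\end{ass}

Condition (E2) is empty in positive characteristic. It follows from (E1) whenever $\cX_\Q$ is reduced (Lemma \ref{lem:orbits}). Flatness of $\Igr$ implies both conditions.

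\subsubsection{Statement of the Main Result}

\begin{teo}\label{thm:main}
Suppose that Assumption \ref{ass} holds.
\begin{enumerate}
\item The morphism $\rho$ is a coarse moduli space morphism and a universal homeomorphism. If $\cX$ is locally Noetherian, then $\ogr$ is of finite type. If $\Igr$ is flat, then $\rho$ is the rigidification along $\Igr$.

\item Let $\pi:\cZ\to Z$ be an adequate moduli space. Then so is $\pi\circ\ogr$. Let $\cL$ be any invertible sheaf on $\cX$, put
$$X(\cL):=\underline{\Proj}_Z\bigoplus_{m\ge0}(\pi\circ\gr)_*\cL^m,$$
and let $\cX^{ss}(\cL)$ be the open substack on which some local section of this algebra of positive degree does not vanish. Then:
\begin{enumerate}
\item[(i)] A geometric point lies in $\cX^{ss}(\cL)$ if and only if it is $\Theta$-semistable for $\cL$.
\item[(ii)] The morphism $\cX^{ss}(\cL)\to X(\cL)$ is $\rho$ followed by an adequate moduli space, which is good if $\pi$ is good. It is initial among morphisms to algebraic spaces. Two geometric points have the same image if and only if they admit filtrations in $\cX^{ss}(\cL)$ with isomorphic limits.
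\item[(iii)] The $\Theta$-stable points are the geometric points of the preimage $\cX^s(\cL)$ of an open subspace $X^s(\cL)\subset X(\cL)$. The morphism $\cX^s(\cL)\to X^s(\cL)$ is a coarse moduli space, and the points of $\rho(\cX^s(\cL))$ have finite automorphism groups.
\item[(iv)] If $B$ is locally Noetherian, then the algebra above is of finite type and $X(\cL)\to Z$ is locally projective.
\end{enumerate}
\end{enumerate}
\end{teo}

For flat $\Igr$ and good $\pi$ these are the moduli spaces of \cite[Theorem 1.1]{CM}, now without a Noetherian hypothesis. When $\delta$ is not locally constant, the theorem applies to substacks defined by fixing its value (Corollary \ref{cor:strata}).

\subsubsection{Necessity of the Hypothesis}

A geometric point $x$ of $\cX$ is \emph{split} if $x\cong\sigma(\gr(x))$.

\begin{teo}\label{thm:converse}
Let $\cX$ be locally Noetherian, and consider the following conditions.
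\begin{enumerate}
\item[(a)] The function $\delta$ is locally constant on $|\cX|$.
\item[(b)] The non-split points form an open subset, on which $\delta$ is locally constant.
\item[(c)] Every geometric point $x$ with $\rho(x)\cong\rho(\sigma(\gr(x)))$ is split.
\item[(d)] The morphism $\rho$ is a coarse moduli space morphism.
\end{enumerate}
Then $(d)\Rightarrow(c)\Rightarrow(a)\Leftrightarrow(b)$. If $\cX_\Q$ is reduced or empty, all four conditions are equivalent. In general, Assumption \ref{ass} holds if and only if (d) holds and all global functions on the geometric fibers of $\rho$ of characteristic $0$ are constant.
\end{teo}

The main point is $(b)\Rightarrow(a)$. The $\widehat U$-Theorem discards the split points, so one might expect their stabilizers not to matter. In fact, a jump of $\delta$ at split points cannot be removed by discarding them.

\subsubsection{Existence of Non-Reductive GIT Quotients}

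Let $H$ be a smooth linear algebraic group with a split maximal torus over a field $k$, acting on a separated $k$-scheme $X$ of finite type. Let $\lambda$ be a cocharacter of $H$ whose action on $X$ and conjugation action on $H$ both extend to $\A^1$. Write $L$ for the centralizer of $\lambda$, $U$ for the subgroup contracted to the identity, and $X^0$ for the fixed locus. Thus $H=U\rtimes L$. Put $\widehat U:=U\rtimes_\lambda\Gm$.

\begin{teo}\label{thm:nrgit}
In this setting, assume that $X$ is reduced if $\operatorname{char}k=0$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item[(a)] the function $x\mapsto\dim\Stab_U(x)$ is locally constant on $X$;
\item[(b)] there is a geometric good quotient $X\to X/U$, with $X/U$ affine and of finite type over $X^0$;
\item[(c)] the subset $X\setminus UX^0$ is open and has a geometric quotient by $\widehat U$.
\end{enumerate}
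\item Suppose that these conditions hold and that $[X^0/L]$ has an adequate moduli space $Z$. Let $\chi$ be a character of $L$. Then the geometric points $x$ such that
\begin{equation}\label{eq:HM}
\langle\chi,\eta\rangle\ge0\quad\text{for all cocharacters $\eta$ of $H$ for which $\lim_{\tau\to0}\eta(\tau)x$ exists}
\end{equation}
form an open subscheme with a good $H$-quotient that is locally projective over $Z$. The quotient is geometric on the open locus where the inequalities are strict for all non-trivial $\eta$.
\item Suppose that $k$ is algebraically closed, $X$ is affine and $L$ is a torus. Then the conditions in (1) hold if and only if, for every $\chi$ and every $x\in X(k)$ satisfying \eqref{eq:HM}, some $H$-semi-invariant of weight $\chi^m$ with $m>0$ is non-zero at $x$.
\end{enumerate}
\end{teo}

This should be compared with \cite[Theorem B]{Modin}, which assumes smooth stabilizers, and \cite[Theorem 1.4]{CM}, which assumes flat stabilizers and a good moduli space.

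\subsubsection{Outline of the Proofs}

We keep the two steps of \cite{CM}, first removing the unipotent automorphisms and then varying the stability condition. Each step needs a different argument.

For the first step, we present the fibers of $\gr$ by graded groupoids and choose a slice which meets each orbit in a finite set. A norm gives the Chow form of this set. The norm depends on auxiliary coordinates along the stabilizers, but the grading lets us interpolate between these coordinates and their translates. This shows that a power of the Chow form is invariant. Slices and norms are used in a similar way for finite stabilizers by Grothendieck \cite[Expos\'e V]{SGA3} and Keel--Mori \cite{KM}. Taking powers to remove nilpotent torsion is also a familiar device \cite{Kollar,Alper,Witaszek}.

For the second step, Lemma \ref{lem:attract} gives a criterion for all points near a graded point to admit a filtration. We use it to lift filtrations along $\rho$, and to prove Kempf's theorem \cite{Kempf} for stacks with an adequate moduli space (Theorem \ref{thm:kempf}). The latter is known for locally reductive stacks \cite[Lemma 3.24]{AHLH}. Our proof applies classical instability theory to the exceptional divisor of a blow-up, and needs only charts by $\Gm$-quotients.

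The converse rests on Lemma \ref{lem:jump}, an analog for orbits of Bia\l ynicki-Birula's theorem that $\Ga$ has no isolated fixed point on an affine variety of positive dimension \cite{BB}.

\subsection{Limitations and Further Directions}

One would like to impose the condition on $\Igr$ only at the $\Theta$-semistable points of a given $\cL$. The resulting statement is false, even for a linear action in characteristic $0$ (Example \ref{ex:ssonly}). Condition (E2) cannot be omitted either (Example \ref{ex:nilpotent}). Our converse statements concern $\rho$, the group $\widehat U$, or all characters at once. We do not characterize the individual sheaves $\cL$ for which Theorem \ref{thm:main}(2) survives when (E1) fails.

A general theory of non-reductive moduli spaces has been announced by Rydh; see \cite[Section 1.4]{CM}. We have not seen this work and do not compare our results with it.

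\subsection{Notation and Conventions}

Stacks are as in \cite{Stacks}. Geometric points take values in algebraically closed fields, usually denoted $k$. A \emph{coarse moduli space} is a morphism to an algebraic space that is initial among such morphisms and bijective on isomorphism classes of geometric points. A \emph{coarse moduli space morphism} is a morphism of stacks that becomes a coarse moduli space after each flat base change to an algebraic space. A function $b$ on a $\Gm$-scheme has degree $j$ if $b(\tau v)=\tau^jb(v)$.

\section{Preliminaries}

This section states the results that we quote, and fixes our conventions on stability and cones.

\subsection{Filtrations, Gradings and Weak $\Theta$-Actions}

Let $\cY$ be locally of finite presentation and with affine diagonal over $B$. The mapping stacks $\Filt(\cY)=\underline{\mathrm{Map}}(\Theta,\cY)$ and $\Grad(\cY)=\underline{\mathrm{Map}}(B\Gm,\cY)$ have the same properties \cite[Proposition 1.1.2]{HL14}. Restriction to $0$ gives $\gr:\Filt(\cY)\to\Grad(\cY)$, and the projection $\Theta\to B\Gm$ gives a section $\sigma$. A graded $k$-point is a pair $(y,\lambda)$, where $\lambda$ is a cocharacter of $\Aut(y)$. A \emph{filtration of $x$} is a morphism $f:\Theta_k\to\cY$ with $f(1)\cong x$, and its \emph{limit} is $f(0)$.

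A weak action $a:\Theta\times\cX\to\cX$ identifies $\cX$ with an open and closed substack of $\Filt(\cX)$. This substack is the preimage of an open and closed substack $\cZ\subset\Grad(\cX)$, the center. We have $a(1,-)\cong\mathrm{id}$ and $a(0,-)\cong\sigma\circ\gr$. See \cite[Section 1.4]{HL20} and \cite[Section 2.2]{CM}.

For a smooth linear algebraic group $G$ acting on a separated $k$-scheme $E$, every filtration in $[E/G]$ comes from a point $e$ and a cocharacter $\eta$ for which $\lim_{\tau\to0}\eta(\tau)e$ exists \cite[Theorem 1.4.8]{HL14}. For an affine $\Gm$-scheme $\widetilde V$, we write $\widetilde V^+$ for the attractor and $\widetilde V^0$ for the fixed locus.

\begin{teo}[Halpern-Leistner]\label{thm:charts}
There are smooth morphisms $[\widetilde V/\Gm]\to\cY$, with $\widetilde V$ affine, such that the induced morphisms $\widetilde V^0\to\Grad(\cY)$ are smooth and jointly surjective.
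\end{teo}

\begin{proof}
By localization and Noetherian approximation, we may assume that $\cY$ is of finite type over $\mathbb Z$. By \cite[Lemma 4.4.6]{HL14} there is a smooth morphism $[\widetilde V/\Gm^n]\to\cY$, with $\widetilde V$ affine, that is surjective on graded points. Restrict the action along each cocharacter of $\Gm^n$. Smoothness on $\Grad$ is \cite[Proposition 1.3.1]{HL14}.
\end{proof}

\subsection{Adequate Moduli Spaces}

A quasi-compact and quasi-separated stack is \emph{adequately affine} if, for each surjection of quasi-coherent algebras, every global section of the target has a power that lifts. A morphism $\phi:\cY\to Y$ to an algebraic space is an \emph{adequate moduli space} if $\phi_*\cO_{\cY}=\cO_Y$ and the preimages of affine schemes \'etale over $Y$ are adequately affine. We use the following facts.

\begin{enumerate}
\item[(A1)] Adequate moduli spaces are surjective and universally closed. Any two non-empty closed subsets of a geometric fiber meet \cite[Proposition 5.2.9, Theorem 5.3.1]{Alper}.
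\item[(A2)] A stack $\cY$ that is affine over an adequately affine stack is adequately affine, and has adequate moduli space $\Spec H^0(\cY,\cO)$ \cite[Lemma 5.2.11]{Alper}.
\item[(A3)] If $\cY$ is of finite type over a Noetherian scheme, so is $Y$ \cite[Theorem 6.3.3]{Alper}.
\item[(A4)] If $G$ is an affine group scheme of finite type over $k$ and $BG$ is adequately affine, then $G_{\mathrm{red}}^\circ$ is reductive \cite[Section 9]{Alper}.
\item[(A5)] Adequate moduli spaces are initial among morphisms to algebraic spaces \cite[Theorem 3.12]{AHR}. In particular, every morphism from $\Theta_k$ to an algebraic space factors through $\Spec k$.
\end{enumerate}

\subsection{Stability and Instability}

Let $\cL$ be an invertible sheaf and $f$ a filtration. Define the integer $\mu^{\cL}(f)$ by $f^*\cL\cong\cO_{\Theta_k}(\mu^{\cL}(f)\cdot0)$. It depends only on the connected component of $\gr(f)$, and it changes sign when the cocharacter of $\gr(f)$ is inverted. A non-zero section of $f^*\cL$ exists if and only if $\mu^{\cL}(f)\ge0$, and it then vanishes at $0$ to order $\mu^{\cL}(f)$.

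We call $f$ \emph{trivial} if the cocharacter of $\gr(f)$ is trivial. A point is \emph{$\Theta$-semistable} (resp.\ \emph{$\Theta$-stable}) if all of its non-trivial filtrations satisfy $\mu^{\cL}(f)\ge0$ (resp.\ $>0$). By Remark \ref{rmk:trivial}, this agrees with the definition in \cite{CM}.

We also need the description of an open stratum in the instability stratification, which is valid in every characteristic \cite{Kempf,Hesselink}, \cite[Sections 12--13]{Kirwan}, \cite[Section 1]{RR}.

\begin{teo}\label{thm:HKKN}
Let $N$ be a representation of a connected reductive $k$-group $G$. Let $E$ be a non-empty closed $G$-stable set of unstable lines in $N$. Then there are a cocharacter $\lambda$, an integer $m>0$ and a non-empty locally closed subset $Y\subset E$, stable under the parabolic subgroup $P_G(\lambda)$, such that:
\begin{enumerate}
\item each point of $Y$ has lowest $\lambda$-weight $m$, and $Y$ is preserved by $e\mapsto\lim_{\tau\to0}\lambda(\tau)e$;
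\item the map $G\times^{P_G(\lambda)}Y\to E$ is a homeomorphism onto an open subset.
\end{enumerate}
\end{teo}

\subsection{Cones}

A \emph{cone} over $S=\Spec R$ is the spectrum of a non-negatively graded, finitely presented $R$-algebra whose degree $0$ part is $R$. We identify $S$ with the \emph{vertex} of the cone. The closure of each $\Gm$-orbit meets the vertex, so locally constant functions on a cone are pulled back from $S$.

\begin{lem}\label{lem:finiteflat}
\begin{enumerate}
\item A homomorphism $Q\to Q'$ of non-negatively graded rings is finite if $Q'/Q_{>0}Q'$ is a finite $Q_0$-module.
\item Let $P\to T$ be flat and of finite presentation, with Cohen--Macaulay fibers of pure dimension $m$. Then every finite $T$-morphism $P\to T\times\A^m$ is finite locally free.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the graded Nakayama lemma. In (2), the morphism is flat on each fiber by miracle flatness, hence flat by the fiberwise criterion. It is also of finite presentation.
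\end{proof}

\section{Proof of the Main Result}

In this section we prove Theorem \ref{thm:main}. Section \ref{sec:presentations} makes no assumption on $\Igr$.

\subsection{Graded Presentations}\label{sec:presentations}

We first describe $\gr$ locally on the center.

\begin{prop}\label{prop:presentation}
The stack $\cZ$ has a smooth cover by affine schemes $S=\Spec R$ with the following properties, which persist on shrinking $S$.
\begin{enumerate}
\item The stack $\cX_S:=\cX\times_{\cZ}S$ is the quotient of a smooth groupoid $s,t:V_1\rightrightarrows V$ over $S$. Here $V=\Spec A$ and $V_1=\Spec\Gamma$ are cones over $S$, all structure maps are $\Gm$-equivariant, and the vertex of $V$ lifts $\sigma$.
\item The morphism $V\to\cX$ factors through $[V/\Gm]$.
\item Via $s$ we have $\Gamma=A[y_1,\dots,y_n]$, where the $y_i$ are homogeneous of positive degree and cut out the identity arrows.
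\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $B$ is affine. Take a chart $[\widetilde V/\Gm]\to\cX$ from Theorem \ref{thm:charts}. Let $S$ be an affine open subscheme of $\widetilde V^0$ that maps into $\cZ$, and let $V\subset\widetilde V^+$ be its preimage. Then $V$ is a cone over $S$. Applying $\Filt$ and $\Grad$ to the chart gives a morphism $[V/\Gm]\to\cX\subset\Filt(\cX)$ compatible with $\gr$ and $\sigma$. This gives (2), and a morphism $V\to\cX_S$ that is locally of finite presentation.

We claim that this morphism is smooth and surjective. The morphism $p:[\widetilde V/\Gm]\to\cX\times B\Gm$ is smooth and affine. Consider a point of $\cX_S$ over a ring $Q$, with underlying filtration $f:\Theta_Q\to\cX$. The pullback of $p$ along $\Theta_Q\to\cX\times B\Gm$ is given by a smooth graded $Q[x]$-algebra $D$. The point of $S$ is a graded $Q[x]$-algebra map $D\to Q[x]/(x)$. Lifts of our point to $V$ are the graded lifts $D\to Q[x]$ of this map.

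Graded maps out of $D$ lift along graded square-zero extensions. Indeed, an ungraded lift exists by smoothness, and its degree-preserving component is multiplicative because the kernel has square zero. Applying this to the tower $Q[x]/(x^j)$, which stabilizes in each degree, proves surjectivity. Applying it to
$$Q[x]\to Q[x]/(Jx)=(Q/J)[x]\times_{Q/J}Q,\qquad J^2=0,$$
proves smoothness.

Write the fiber product of $p$ with itself as $[\widetilde V_1/\Gm]$, with $\widetilde V_1$ affine. Mapping stacks commute with fiber products, so
$$\widetilde V^+\times_{\Filt(\cX)}\widetilde V^+=\widetilde V_1^+,\qquad \widetilde V^0\times_{\Grad(\cX)}\widetilde V^0=\widetilde V_1^0.$$
Hence $V_1:=V\times_{\cX_S}V$ is the pullback of the cone $\widetilde V_1^+\to\widetilde V_1^0$ along the diagonal $S\to\widetilde V_1^0$. The structure maps are induced by those of the equivariant groupoid $\widetilde V_1\rightrightarrows\widetilde V$. This proves (1).

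Let $I\subset\Gamma$ be the ideal of the identity arrows. It lies in positive degrees. The graded $A$-module $I/I^2$ is finite projective, so after shrinking $S$ it has a homogeneous basis, which we lift to homogeneous $y_i\in I$. Since $s$ is smooth, $A[y]/(y)^j\to\Gamma/I^j$ is an isomorphism for all $j$. Both ideals lie in degrees at least $j$, and (3) follows.
\end{proof}

In particular $\gr$ is of finite presentation, so $\gr_*\cO_{\cX}$ is quasi-coherent and commutes with flat base change. Thus
$$\Xcs\times_{\cZ}S=\Spec C,\qquad C:=\{b\in A: s^*b=t^*b\}.$$

\begin{rmk}\label{rmk:trivial}
The lifting argument applies to any stack $\cY$ as in Theorem \ref{thm:charts}. If $f$ is a trivial filtration, then $\gr(f)$ lifts to a chart $\widetilde V$ with trivial action. Hence $f$ lifts to $\widetilde V^+=\widetilde V$, and so factors through $\Spec k$.
\end{rmk}

For $v\in V(k)$ over $z\in S(k)$, we write $\Aut(v)$ for its automorphism group in the groupoid; this is the fiber of $\Igr$. The \emph{orbit} of $v$ is the subset $t(s^{-1}(v))$ of the fiber $V_z$. The image of $v$ in $\cX$ is split if and only if $v$ lies in the orbit of the vertex $z$, because automorphisms of points of $\cZ$ lift along $\sigma$.

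\begin{lem}\label{lem:orbits}
\begin{enumerate}
\item The orbit of $v$ is irreducible and locally closed, of dimension $n-\delta(v)$. The function $\delta$ is upper semicontinuous, and $\delta(v)\le\delta(z)$.
\item The group scheme $\Aut(v)$ is unipotent.
\item If $\cX_\Q$ is reduced, then (E1) implies (E2).
\end{enumerate}
\end{lem}

\begin{proof}
(1) The orbit is the preimage of a residual gerbe. It is also the image of $s^{-1}(v)=\A^n_k$ under a map whose fibers are torsors under $\Aut(v)$. Semicontinuity is Chevalley's theorem along the identity section, and the inequality follows since $\delta$ is $\Gm$-invariant.

(2) For composable arrows, $y_i(\alpha\gamma)-y_i(\alpha)-y_i(\gamma)$ is a polynomial over $A$ in the $y_j(\alpha)$ and $y_j(\gamma)$. It vanishes when either arrow is an identity. By homogeneity, it involves only those $y_j$ with $\deg y_j<\deg y_i$. Order the $y_i$ by degree. By induction, $G_i:=\Aut(v)\cap\{y_1=\dots=y_i=0\}$ is a subgroup, and $y_{i+1}:G_i\to\Ga$ is a homomorphism with kernel $G_{i+1}$. As $G_n$ is trivial, $\Aut(v)$ is unipotent.

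(3) In characteristic $0$ the fibers of $\Igr$ are smooth and connected, by (2). A finitely presented group scheme over a reduced base with smooth connected fibers of locally constant dimension is smooth \cite[Expos\'e VI$_B$, Corollaire 4.4]{SGA3}.
\end{proof}

\subsection{Slicing the Orbits}\label{sec:slice}

In this subsection we assume only (E1). After shrinking $S$, the function $\delta$ has a constant value $d$ on $V$.

\begin{lem}\label{lem:slice}
Locally on $S$, there are a closed subcone $W\subset V$ and homogeneous elements $g_1,\dots,g_d\in\Gamma$ of positive degree such that
$$(s,g):P:=t^{-1}(W)\longrightarrow V\times\A^d$$
is finite locally free of constant positive rank. Hence $P\to V$ is fppf with Cohen--Macaulay fibers of pure dimension $d$, and $W\to\cX_S$ is fppf.
\end{lem}

\begin{proof}
Let $z\in S$. The closure of $t(s^{-1}(z))$ in $V_z$ is a cone of dimension $n-d$ over the residue field of $z$. Choose homogeneous $b_1,\dots,b_{n-d}\in A$ of positive degree that restrict to a system of parameters on it. The zero set of the $t^*b_i$ in $s^{-1}(z)$ is then the support of $\Aut(z)$, a cone of dimension $d$. Choose $g_1,\dots,g_d\in\Gamma$ restricting to a homogeneous system of parameters on this cone.

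The graded $R$-algebra $\Gamma/(s^*A_{>0},t^*b,g)$ has a finite fiber at $z$. Its graded pieces are finite $R$-modules, so by Nakayama's lemma each $y_i$ becomes nilpotent in it after shrinking $S$. By Lemma \ref{lem:finiteflat}, the morphism
$$(s,t^*b,g):V_1\cong V\times\A^n\longrightarrow V\times\A^n$$
is finite locally free. Its rank is positive, and constant after shrinking $S$ again. Take $W=\{b=0\}$. The last assertion holds since $P=V\times_{\cX_S}W$.
\end{proof}

For $v\in V(k)$, let $\Omega(v)$ be the set of points of $W(k)$ isomorphic to $v$. The schemes $\Isom(v,w)$, for $w\in\Omega(v)$, are disjoint closed subschemes of $P_v$ of dimension $d=\dim P_v$, and they contain all of its $k$-points. Therefore $\Omega(v)$ is finite and non-empty, and there is a decomposition into open and closed subschemes
\begin{equation}\label{eq:decomp}
P_v=\bigsqcup_{w\in\Omega(v)}P_{v,w},\qquad |P_{v,w}|=|\Isom(v,w)|.
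\end{equation}
Each $P_{v,w}$ is finite, flat and surjective over $\A^d_k$. Consequently
\begin{equation}\label{eq:P0}
P^0:=P\cap\{g=0\}\ \text{ is finite locally free over $V$ and meets every }P_{v,w}.
\end{equation}

\subsection{The Chow Form of an Orbit}

For the rest of the proof of Theorem \ref{thm:main}, we impose Assumption \ref{ass} on $\cX$. Let $a_1,\dots,a_l$ generate the $R$-algebra $\cO(W)$, and let $u=(u_0,\dots,u_l)$ be indeterminates. Put
$$\ell:=u_0+\sum_{j=1}^lu_ja_j,\qquad \Phi:=\mathrm{Norm}_{P^0/V}(t^*\ell)\in A[u].$$
The polynomial $\Phi$ is monic in $u_0$. By \eqref{eq:decomp} and \eqref{eq:P0},
\begin{equation}\label{eq:chow}
\Phi(v)=\prod_{w\in\Omega(v)}\ell(w)^{m_w}\in k[u],\qquad\text{with all }m_w\ge1.
\end{equation}

\begin{prop}\label{prop:invariance}
There is an integer $M\ge1$ with $\Phi^M\in C[u]$.
\end{prop}

\begin{proof}
\emph{Step 1: interpolation.} Let $P'$ be the cone of composable pairs $(\alpha,\gamma)$ with $\alpha\in P$, $\gamma\in V_1$ and $s(\alpha)=t(\gamma)$. We regard $\ell$ as a function on $P'$ through $t(\alpha)=t(\alpha\gamma)$. Define
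$$h:P'\times\A^1\to V_1\times\A^d\times\A^1,\qquad (\alpha,\gamma,\theta)\mapsto\bigl(\gamma,\ (1-\theta)g(\alpha)+\theta g(\alpha\gamma),\ \theta\bigr).$$
Let $c_1,\dots,c_d$ be the coordinates on $\A^d$. Then $h$ is graded for $\deg\theta=0$ and $\deg c_i=\deg g_i$. The vertex of $V_1$ consists of identity arrows, and over it $g(\alpha\gamma)=g(\alpha)$. So the quotient of $\cO(P')[\theta]$ by the elements of positive degree of $\Gamma[c,\theta]$ is $(\cO(P^0)/A_{>0}\cO(P^0))[\theta]$, which is finite over $R[\theta]$. The projection $P'\to V_1$ is a base change of $P\to V$. By Lemma \ref{lem:finiteflat}, $h$ is finite locally free.

Let $\Psi\in\Gamma[c,\theta,u]$ be the norm of $\ell$ along $h$. At $\theta=0$, the map $h$ is the base change of $(s,g):P\to V\times\A^d$ along $t:V_1\to V$. At $\theta=1$, the substitution $(\alpha,\gamma)\mapsto(\alpha\gamma,\gamma)$ identifies it with the base change along $s$. Both identifications respect $\ell$. Therefore
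\begin{equation}\label{eq:ends}
\Psi|_{c=0,\,\theta=0}=t^*\Phi,\qquad\Psi|_{c=0,\,\theta=1}=s^*\Phi.
\end{equation}

\emph{Step 2: geometric points.} Let $\gamma\in V_1(k)$ and $v=t(\gamma)$. Each $P_{v,w}\times\A^1$ has constant rank over the integral scheme $\A^{d+1}_k$, and $\ell-\ell(w)$ is nilpotent on it. So $\Psi(\gamma)$ is a product of powers of the $\ell(w)$, and does not involve $c$ or $\theta$. By \eqref{eq:ends}, the difference $\varepsilon:=t^*\Phi-s^*\Phi$ is nilpotent.

\emph{Step 3: characteristic $0$.} In this step we base change everything to $\Q$. By (E2), $\cX_S$ is a gerbe over an algebraic space $Y$ \cite[Tag 06QJ]{Stacks}. Put $T:=V_1\times_YW$. The morphism $P'\to T$ is a base change of the diagonal of this gerbe, so it is fppf with smooth fibers of pure dimension $d$.

The morphism $T\to V_1$ is fppf, since $W\to Y$ is. It is separated, since $T\to V_1\times_SW$ is a monomorphism. Its geometric fibers have the finite sets $\Omega(t(\gamma))$ as their points. By \eqref{eq:P0}, the finite $V_1$-scheme $P'\cap\{g(\alpha)=0\}$ surjects onto $T$. Thus $T\to V_1$ is proper and quasi-finite, hence finite locally free.

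Now $h$ factors as
$$P'\times\A^1\longrightarrow T\times\A^{d+1}\longrightarrow V_1\times\A^{d+1}.$$
The first map is finite, so it is finite locally free by Lemma \ref{lem:finiteflat}(2). Its rank is pulled back from a locally constant function $\nu$ on $T$. As $\ell$ is also pulled back from $T$, transitivity of norms gives $\Psi=\mathrm{Norm}_{T/V_1}(\ell^\nu)$. This does not involve $c$ or $\theta$, so $\varepsilon$ vanishes in $\Gamma[u]\otimes\Q$.

\emph{Step 4: conclusion.} Choose $j,N\ge1$ with $\varepsilon^j=0$ and $N\varepsilon=0$, and put $M=N\cdot j!$. For $1\le i<j$, the integer $\binom Mi=\frac Mi\binom{M-1}{i-1}$ is divisible by $N$. Hence $t^*\Phi^M=(s^*\Phi+\varepsilon)^M=s^*\Phi^M$.
\end{proof}

\subsection{Existence of the Relative Coarse Moduli Space}

\begin{prop}\label{prop:coarse}
The morphism $q:W\to\Spec C$ is finite and surjective, and Theorem \ref{thm:main}(1) holds.
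\end{prop}

\begin{proof}
Fix $j\ge1$. In $\Phi^M$, set $u_j=-1$ and $u_i=0$ for $i\ne0,j$. This gives a monic polynomial $F_j\in C[u_0]$. Every geometric point $w$ of $W$ lies in $\Omega(w)$, so \eqref{eq:chow} shows that $F_j(a_j)$ is nilpotent. Hence $a_j$ is integral over $C$, and $q$ is finite. The map $C\to\cO(W)$ is injective because $W\to\cX_S$ is fppf, so $q$ is surjective. It follows that $\cX_S\to\Spec C$ is universally closed and surjective on geometric points.

If $v,v'\in V(k)$ have the same image in $\Spec C$, then they lie over the same point of $S$ and $\Phi(v)^M=\Phi(v')^M$. Unique factorization in \eqref{eq:chow} gives $\Omega(v)=\Omega(v')$, so $v\cong v'$. Thus $\cX_S\to\Spec C$ is bijective on isomorphism classes of geometric points, and is a universal homeomorphism. In particular $q$ is universally open.

Put $W_1:=W\times_{\cX_S}W$, so that $\cX_S=[W/W_1]$. By \eqref{eq:P0}, the morphism $W_1\to W\times_{\Spec C}W$ is finite and surjective on the closed subscheme $\{g=0\}$, so it is universally submersive. Moreover $q$ is finite and surjective, and $C$ is the ring of $W_1$-invariants. These properties survive flat base change, and they make $q$ a strongly geometric quotient in the sense of Rydh. A universally open strongly geometric quotient is categorical among algebraic spaces \cite[Theorem 3.16]{Rydh}. Hence $\rho$ is a coarse moduli space morphism.

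If $\cX$ is locally Noetherian, then $A$ and $R$ are Noetherian, and $C$ is of finite type over $R$ by the Artin--Tate lemma. If $\Igr$ is flat, then $\cX_S$ is a gerbe over an algebraic space. This space is a coarse moduli space, so it equals $\Spec C$. Thus $\rho$ is a gerbe with relative inertia $\Igr$.
\end{proof}

\subsection{Producing and Lifting Filtrations}

The next lemma supplies all the filtrations that we need.

\begin{lem}\label{lem:attract}
Let $\cY$ be an algebraic stack of finite type with affine diagonal over an algebraically closed field $k$, and let $(y,\lambda)$ be a graded $k$-point. Suppose that every filtration $f$ with $\gr(f)\cong(y,\lambda^{-1})$ satisfies $f(1)\cong y$. Then every $k$-point whose closure contains $y$ has a filtration whose associated graded lies in the connected component of $(y,\lambda)$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:charts}, there are a smooth morphism $[\widetilde V/\Gm]\to\cY$ and a fixed point $v\in\widetilde V(k)$ inducing $(y,\lambda)$. The preimage $O\subset\widetilde V$ of the residual gerbe $B\Aut(y)$ is locally closed and smooth over $k$. Choose homogeneous functions on $\widetilde V$ that restrict to a regular system of parameters of $O$ at $v$, and let $T=\Spec D$ be their zero scheme. The fiber of $\widetilde V\to\cY$ over $y$ is an $\Aut(y)$-torsor over $O$, so these functions form a regular sequence on that fiber at the points above $v$. By the slicing criterion, $T\to\cY$ is flat at $v$. Also, $v$ is isolated in $T\cap O$.

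Any $\Gm$-stable closed subset of $T$ that misses $v$ can be removed by inverting an element of $D_0$ that is non-zero at $v$. We may therefore assume that $T\to\cY$ is flat, that $T\cap O=\{v\}$, and that $T^0$ maps into the connected component of $(y,\lambda)$.

We claim that $\Proj\bigoplus_{j\ge0}D_{-j}\to\Spec D_0$ has empty fiber over the image of $v$. Otherwise there are $w\in T(k)$, agreeing with $v$ on $D_0$, and a homogeneous $b$ of negative degree with $b(w)\ne0$. If $b'$ is homogeneous of positive degree, then some product $b^ib'^j$ with $i,j>0$ has degree $0$. It vanishes at $v$, hence at $w$, and so $b'(w)=0$. Thus $\lim_{\tau\to0}\tau^{-1}w=v$. This gives a filtration of the image of $w$ with associated graded $(y,\lambda^{-1})$. By hypothesis $w\in O$, so $w=v$, which contradicts $b(w)\ne0$.

The morphism in the claim is proper. After shrinking $\Spec D_0$, its source is therefore empty, and all elements of $D$ of negative degree are nilpotent. Then $\lim_{\tau\to0}\tau w$ exists for each $w\in T(k)$, and gives a filtration of the required kind. Finally, the image of $T$ is an open neighborhood of $y$.
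\end{proof}

\begin{prop}\label{prop:lift}
For every $f:\Theta_k\to\Xcs$ there are $n\ge1$ and $f':\Theta_k\to\cX$ with $\rho\circ f'\cong f\circ[n]$, where $[n]:\Theta_k\to\Theta_k$ is the $n$th power map.
\end{prop}

\begin{proof}
The stack $\cY:=\Theta_k\times_{\Xcs}\cX$ is of finite type over $k$ with affine diagonal. By Proposition \ref{prop:coarse} it has two points $y_1$ and $y_0$, lying over $1$ and $0$, and $y_0$ is in the closure of $y_1$. The fiber over $0:\Spec k\to\Theta_k$ has a single point, so $\Aut(y_0)\to\Gm$ is surjective. Choose a cocharacter $\lambda$ of $\Aut(y_0)$ whose composite with this map has degree $n>0$.

A morphism $\Theta_k\to\Theta_k$ of degree $-n$ on stabilizers factors through the closed point. So Lemma \ref{lem:attract} applies to $(y_0,\lambda)$. It yields a filtration of $y_1$ whose composite with $\cY\to\Theta_k$ has degree $n$ and fixes $1$. This composite is $[n]$.
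\end{proof}

\subsection{Kempf's Theorem for Adequate Moduli Spaces}

We begin with a consequence of Theorem \ref{thm:HKKN}.

\begin{lem}\label{lem:source}
In the situation of Theorem \ref{thm:HKKN}, let $e\in Y$ be a $\lambda$-fixed point. Then every $e'\in E$ with $\lim_{\tau\to\infty}\lambda(\tau)e'=e$ lies in $Ge$.
\end{lem}

\begin{proof}
Let $U^-$ be the unipotent radical of $P_G(\lambda^{-1})$. Its image in $G/P_G(\lambda)$ is open, so $U^-Y$ is a $\lambda$-stable open neighborhood of $e$ in $E$. Hence $e'=ue''$ with $u\in U^-$ and $e''\in Y$. Since $\lambda(\tau)u\lambda(\tau)^{-1}\to1$ as $\tau\to\infty$, we also have $\lim_{\tau\to\infty}\lambda(\tau)e''=e$. So the highest and the lowest weight of $e''$ both equal $m$, and $e''=e$.
\end{proof}

\begin{teo}\label{thm:kempf}
Let $\cY$ be an adequately affine algebraic stack of finite type with affine diagonal over an algebraically closed field $k$. Let $x,y\in\cY(k)$, where $y$ is closed and lies in the closure of $x$. Then $x$ has a filtration with limit $y$.
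\end{teo}

\begin{proof}
We may assume that $x\not\cong y$ and that $\cY$ is the reduced closure of $x$. Then $H^0(\cY,\cO)=k$. Put $G=\Aut(y)$ and $G'=G^\circ_{\mathrm{red}}$; the group $G'$ is reductive by (A2) and (A4). Let $\mathcal J$ be the ideal of $BG\subset\cY$, and let $\widetilde{\cY}$ be the blow-up of $\mathcal J$. The point $x$ is dense in $\widetilde{\cY}$. The exceptional divisor is $\mathcal E=[E/G]$, where $E$ is a non-empty closed subscheme of the space of lines in $N=(\mathcal J/\mathcal J^2)^\vee$.

We have $H^0(\cY,\mathcal J^j)=0$ for $j>0$. Apply adequate affineness to $\bigoplus\mathcal J^j\to\bigoplus\mathcal J^j/\mathcal J^{j+1}$. It shows that every homogeneous $G$-invariant of positive degree on the normal cone is nilpotent. By (A1), the origin lies in the closure of every $G$-orbit in the normal cone. The same holds for $G'$-orbits, since $G/G'$ is finite. So every point of $E$ is unstable for $G'$. Take $\lambda$, $m$ and $Y$ from Theorem \ref{thm:HKKN} for $G'$. By part (1) of that theorem there is a $\lambda$-fixed point $e\in Y$.

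The fiber of $\cO(\mathcal E)$ at $e$ is the line $e\subset N$. Hence $\mu^{\cO(\mathcal E)}$ equals $m$ on the component of $(e,\lambda)$, and $-m$ on that of $(e,\lambda^{-1})$.

We check the hypothesis of Lemma \ref{lem:attract} for $(e,\lambda)$. Let $f$ be a filtration in $\widetilde{\cY}$ with $\gr(f)\cong(e,\lambda^{-1})$. Since $-m<0$, the canonical section of $\cO(\mathcal E)$ pulls back to zero, so $f$ factors through $[E/G]$. It lifts along the finite surjection $[E/G']\to[E/G]$: in the pullback to $\Theta_k$, the reduced closure of a point over $1$ is finite and birational over $\Theta_k$, hence isomorphic to it. Thus $f$ comes from a point $e'\in E(k)$ and a cocharacter of $G'$. After translating by an element of $G(k)$, the cocharacter is $\lambda^{-1}$ and the limit is $e$. By Lemma \ref{lem:source}, $f(1)\cong e$.

Lemma \ref{lem:attract} now gives a filtration $f$ of $x$ in $\widetilde{\cY}$ with $\mu^{\cO(\mathcal E)}(f)=m>0$. The canonical section then vanishes at $f(0)$, so $f(0)\in\mathcal E$. The image of $f$ in $\cY$ has limit $y$.
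\end{proof}

\subsection{Moduli Spaces Arising from Invertible Sheaves}

From now on, let $\pi:\cZ\to Z$ be an adequate moduli space and $\cL$ an invertible sheaf on $\cX$.

\begin{lem}\label{lem:descend}
\begin{enumerate}
\item The morphism $\phi:=\pi\circ\ogr:\Xcs\to Z$ is an adequate moduli space.
\item The reduction of each geometric fiber of $\phi$ is of finite type and has affine diagonal.
\item We have $\cL\cong\rho^*\overline{\cL}$ for $\overline{\cL}:=\ogr^*\sigma^*\cL$. Hence $(\pi\circ\gr)_*\cL^m=\phi_*\overline{\cL}^m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (A2), it suffices to show that $\phi_*\cO=\cO_Z$. Let $Z'\to Z$ be \'etale and let $b$ be a function on $\cX\times_ZZ'$. By Proposition \ref{prop:presentation}(2), its pullback to each $V\times_ZZ'$ has degree $0$. Hence $b=\gr^*\sigma^*b$, and $\phi_*\cO=\pi_*\cO_{\cZ}=\cO_Z$.

(2) The fiber is affine over a fiber of $\pi$, which is of finite type over $k$ with affine diagonal. It is smoothly covered by schemes $\Spec(C\otimes_RR')$ with $R'$ of finite type over $k$. As $q$ is finite and surjective, $(C\otimes_RR')_{\mathrm{red}}\subset(\cO(W)\otimes_RR')_{\mathrm{red}}$ is a finite extension. Now apply the Artin--Tate lemma.

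(3) Locally on $\Spec Q$, a graded invertible $Q[x]$-module is generated by its lowest graded piece. So every invertible sheaf on $\Theta\times\cX$ has the form $\cO(j\cdot0)\boxtimes\cL'$, with $j$ locally constant on $\cX$. Apply this to $a^*\cL$ and restrict along $1$ and $0$. This gives $\cL\cong\cL'\cong\gr^*\sigma^*\cL$. The last assertion follows from $\rho_*\cO_{\cX}=\cO_{\Xcs}$.
\end{proof}

By (A5), every filtration lies in a geometric fiber over $Z$. The remaining assertions are therefore \'etale local on $Z$. We base change $\cX$ and $\Xcs$ to an affine scheme \'etale over $Z$, and keep the same notation. Put
$$Q:=\bigoplus_{m\ge0}H^0(\cX,\cL^m),\qquad\mathcal T:=\underline{\Spec}_{\Xcs}\bigoplus_{m\ge0}\overline{\cL}^m.$$
Then $X(\cL)=\Proj Q$, and $\mathcal T\to\Spec Q$ is an adequate moduli space by (A2).

For homogeneous $b\in Q$ of positive degree, the non-vanishing locus $\Xcs_b$ is affine over $\Xcs$, and its ring of functions is $(Q_b)_0$. By (A2), we obtain an adequate moduli space
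\begin{equation}\label{eq:ams}
\pi_{\cL}:\rho(\cX^{ss}(\cL))=\bigcup_b\Xcs_b\longrightarrow X(\cL).
\end{equation}
If $\pi$ is good, then each $\Xcs_b$ is cohomologically affine, and $\pi_{\cL}$ is good. By Lemma \ref{lem:descend}(2) and (A2), Theorem \ref{thm:kempf} applies to the reduced geometric fibers of $\pi_{\cL}$ and of $\mathcal T\to\Spec Q$. By (A1), each of these fibers has a unique closed point.

\begin{prop}\label{prop:HM}
A point $x\in\cX(k)$ lies in $\cX^{ss}(\cL)$ if and only if it is $\Theta$-semistable. In that case, a filtration $f$ of $x$ factors through $\cX^{ss}(\cL)$ if and only if $\mu^{\cL}(f)=0$.
\end{prop}

\begin{proof}
Suppose that $b\in Q_m$, with $m>0$, does not vanish at $x$. For a filtration $f$ of $x$, the section $f^*b$ is non-zero and vanishes at $0$ to order $m\mu^{\cL}(f)$. So $\mu^{\cL}(f)\ge0$, with equality exactly when $b(f(0))\ne0$. Any section that is non-zero at $f(0)$ is non-zero at $x$, so the second assertion follows.

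Suppose now that all such $b$ vanish at $x$. Let $x^*\in\mathcal T(k)$ be a non-zero point above $\rho(x)$. It has the same image in $\Spec Q$ as the zero point above $\rho(x)$. Hence the closed point of its fiber lies on the zero section. By Theorem \ref{thm:kempf}, $x^*$ has a filtration with limit on the zero section. This amounts to a filtration $f$ of $\rho(x)$ and a non-zero section of $f^*\overline{\cL}^{-1}$ that vanishes at $0$. So $\mu^{\overline{\cL}}(f)<0$. The lift $f'$ from Proposition \ref{prop:lift} is a filtration of $x$, since $\rho$ is injective on geometric points, and $\mu^{\cL}(f')=n\mu^{\overline{\cL}}(f)<0$.
\end{proof}

\begin{prop}\label{prop:stable}
Let $x\in\cX^{ss}(\cL)(k)$, and let $\cF$ be the reduced fiber of $\pi_{\cL}$ through $\rho(x)$. Then $x$ is $\Theta$-stable if and only if all points of $\cF$ have finite automorphism groups. In that case $\cF$ has a single point.
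\end{prop}

\begin{proof}
By Proposition \ref{prop:HM}, $x$ is $\Theta$-stable if and only if it has no non-trivial filtration in $\cX^{ss}(\cL)$. The relative inertia of $\rho$ is $\Igr$, whose fibers are unipotent, so $\rho$ sends non-trivial filtrations to non-trivial ones. Together with Proposition \ref{prop:lift} and (A5), this shows that $x$ is $\Theta$-stable if and only if $\rho(x)$ has no non-trivial filtration in $\cF$.

Let $y$ be the closed point of $\cF$. Any other $k$-point specializes to $y$, so its automorphism group has strictly smaller dimension. If $\Aut(y)$ is finite, then $y$ is therefore the only point, and every filtration is trivial. Suppose that $\Aut(y)$ is infinite. If $\rho(x)\not\cong y$, then Theorem \ref{thm:kempf} gives a filtration of $\rho(x)$ with limit $y$, which is non-trivial by Remark \ref{rmk:trivial}. If $\rho(x)\cong y$, then (A4) gives a non-trivial cocharacter of $\Aut(y)$, and hence a non-trivial split filtration.
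\end{proof}

\subsection{Completing the Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:coarse}. The first assertion of (2) is Lemma \ref{lem:descend}, and (i) is Proposition \ref{prop:HM}.

The factorization in (ii) is \eqref{eq:ams}. A morphism from $\cX^{ss}(\cL)$ to an algebraic space descends uniquely to $\rho(\cX^{ss}(\cL))$, by part (1) applied to a smooth presentation. It then descends uniquely to $X(\cL)$ by (A5). By Theorem \ref{thm:kempf} and Proposition \ref{prop:lift}, each semistable point has a filtration in $\cX^{ss}(\cL)$ whose limit is the unique point above the closed point of its fiber. Conversely, filtrations are constant over $X(\cL)$. This proves (ii).

The inertia of $\Xcs$ is closed in the pullback of that of $\cZ$, so it is of finite type. Hence the points of $\rho(\cX^{ss}(\cL))$ with infinite automorphism group form a closed set. Let $X^s(\cL)$ be the complement of its image, which is open by (A1). Then (iii) follows from Proposition \ref{prop:stable} and the argument for (ii).

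For (iv), the stack $\mathcal T$ is of finite type over $B$ by part (1), so $Q$ is finitely generated by (A3).
\end{proof}

\begin{cor}\label{cor:strata}
Let $B$ be locally Noetherian and let $\pi:\cZ\to Z$ be an adequate moduli space, with no assumption on $\Igr$. Fix $d\ge0$, and let $Z_d\subset Z$ be the complement of the closed set $\pi(\{\delta\circ\sigma>d\})$. Let $\cX_d$ be the reduced substack of points $x$ over $Z_d$ with $\delta(x)=d$. Then the weak action restricts to $\cX_d$, and both parts of Theorem \ref{thm:main} apply to it.
\end{cor}

\begin{proof}
Over $Z_d$ we have $\delta(x)\le\delta(\sigma(\gr(x)))\le d$. So $\cX_d$ is closed in the preimage of $Z_d$, and is preserved by $\sigma\circ\gr$. As $\Theta\times\cX_d$ is reduced, the action restricts. Its center is the closed substack $\sigma^{-1}(\cX_d)$ of $\pi^{-1}(Z_d)$, which has an adequate moduli space by (A2). The relative inertia is the restriction of $\Igr$, so Assumption \ref{ass} holds by Lemma \ref{lem:orbits}(3).
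\end{proof}

\section{Necessity of the Hypothesis}

In this section we prove Theorem \ref{thm:converse}. We let $\cX$ be locally Noetherian, drop Assumption \ref{ass}, and use the presentations of Proposition \ref{prop:presentation}. A subset of $V$ is \emph{invariant} if it is stable under both $\Gm$ and the groupoid.

\subsection{Stabilizers of Non-Split Points}

Let $z\in S(k)$, and let $O\subset V_z$ be the orbit of the vertex. Its boundary is closed, is $\Gm$-stable and misses the vertex, so it is empty. Thus $O$ is closed and invariant.

\begin{lem}\label{lem:jump}
Let $V'\subset V_z$ be a closed invariant subset that strictly contains $O$. Then $\dim V'>n-\delta(z)$, and there is a $k$-point $v\in V'\setminus O$ with $\delta(v)=\delta(z)$.
\end{lem}

\begin{proof}
We may take $V'$ minimal. Give $V'$ and $O$ their reduced structures, and let $J\subset\cO(V')$ be the ideal of $O$. Since $s$ and $t$ are smooth, $s^{-1}(V')=t^{-1}(V')$ and $s^{-1}(O)=t^{-1}(O)$ as schemes. Writing $\Gamma'=\cO(s^{-1}(V'))$, we get $s^*J\cdot\Gamma'=t^*J\cdot\Gamma'$.

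Let $b\in J$ be a non-zero homogeneous element of least degree $j$. As $\Gamma'$ is non-negatively graded with $\Gamma'_0=k$, the degree $j$ part of $s^*J\cdot\Gamma'$ is $s^*J_j$. So $t^*b=s^*b'$ for some $b'\in J_j$. Restricting to the identity arrows gives $b'=b$. Thus $b$ is constant on orbits, and by minimality its zero set in $V'$ is $O$.

Every irreducible component of $V'$ contains the vertex, where $b$ vanishes. Hence $\dim V'\le\dim O+1$, and no non-zero level set of $b$ contains a component. Take $v\in V'(k)$ with $b(v)\ne0$. Its orbit lies in such a level set, so Lemma \ref{lem:orbits}(1) gives
$$n-\delta(v)\le\dim V'-1\le\dim O=n-\delta(z)\le n-\delta(v).$$
Equality holds throughout.
\end{proof}

\subsection{Proof of the Converse}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
The implication $(d)\Rightarrow(c)$ is clear.

\emph{$(c)\Rightarrow(a)$.} The morphism $V\to\Spec C$ is of finite type and constant on orbits. By (c), its geometric fiber through a vertex point $z$ is the orbit of $z$. Semicontinuity of fiber dimension gives $n-\delta(v)\le n-\delta(z)$ for $v$ near $z$. The reverse inequality holds by semicontinuity of $\delta$. So the $\Gm$-stable open set on which $\delta$ is locally constant contains the vertex, and equals $V$.

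\emph{$(a)\Rightarrow(b)$.} In the notation of Section \ref{sec:slice}, a point $v$ is split exactly when $\Omega(v)$ meets the vertex. By \eqref{eq:P0}, the split locus is the image of the closed subset $P^0\cap t^{-1}(S)$ under the finite map $P^0\to V$. Hence it is closed.

\emph{$(b)\Rightarrow(a)$.} It suffices to show that $\delta$ is constant on each irreducible component $V'$ of $V$. Such a component is invariant, because $\Gm\times V'$ and $s^{-1}(V')=V'\times\A^n$ are irreducible. Its image in $S$ is $S'=V'\cap S$. Let $\zeta$ be the generic point of $S'$, and write $V'_z$ for the geometric fibers. Their components all pass through the vertex, so $\dim V'_z\ge\dim V'_\zeta$ for $z\in S'$.

Suppose first that each $V'_z$, for $z\in S'$, contains a non-split point. By (b), $\delta$ has a constant value on the irreducible open set of non-split points of $V'$. By Lemma \ref{lem:jump} it has the same value on $S'$, and hence at the split points of $V'$.

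Suppose instead that some $V'_z$, with $z\in S'$, consists of split points. Then
$$n-\delta(z)=\dim V'_z\ge\dim V'_\zeta\ge n-\delta(\zeta)\ge n-\delta(z).$$
So $\delta(z)=\delta(\zeta)$, and by Lemma \ref{lem:jump} the fiber $V'_\zeta$ consists of split points. The split locus is closed, so it contains $V'$. The displayed inequalities therefore hold for every $z\in S'$, and $\delta=\delta(\zeta)$ on $V'$.

If $\cX_\Q$ is reduced, then $(a)\Rightarrow(d)$ follows from Lemma \ref{lem:orbits}(3) and Theorem \ref{thm:main}.

\emph{The last assertion.} Under Assumption \ref{ass}, condition (d) holds and $\rho$ is a gerbe over $\Q$, by Theorem \ref{thm:main}(1). Its fibers in characteristic $0$ are then classifying stacks, on which functions are constant.

Conversely, (d) gives (E1), and it remains to prove (E2). A geometric fiber $\cF$ of $\rho$ of characteristic $0$ has reduction $BG$, with $G$ unipotent. If its nilradical were non-zero, its last non-zero power would be a representation of $G$, and would contain a non-zero invariant. This would be a non-constant function. Hence $\cF=BG$.

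Let $T\to\cX_\Q$ be a morphism from an Artinian local scheme with maximal ideal $\mathfrak m$ and algebraically closed residue field. Put $\cF_T:=\cX\times_{\Xcs}T$. This stack has a section over $T$. The natural surjections
$$\mathfrak m^i/\mathfrak m^{i+1}\otimes\cO_{BG}\to\mathfrak m^i\cO_{\cF_T}/\mathfrak m^{i+1}\cO_{\cF_T}$$
acquire left inverses on pulling back along the section, so they are isomorphisms. Thus $\cF_T$ is flat over $T$. The section is then flat by the fiberwise criterion, and so is $\Igr\times_{\cX}T=T\times_{\cF_T}T\to T$. Since this holds for all such $T$, the local criterion for flatness gives (E2).
\end{proof}

\section{Application to Non-Reductive GIT Quotients}

In this section we deduce Theorem \ref{thm:nrgit}, and give the examples mentioned in the introduction.

\subsection{Quotients by Internally Graded Groups}

By \cite[Section 4.1]{CM}, the stack $\cX=[X/H]$ has a weak $\Theta$-action with center $\cZ=[X^0/L]$. The limit map $p:X\to X^0$ is affine, and $\cX\times_{\cZ}X^0=[X/U]$. Thus $\delta(x)=\dim\Stab_U(x)$, and the split points are those of $UX^0$.

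\begin{proof}[Proof of Theorem \ref{thm:nrgit}]
(1) Assume (a). Then Assumption \ref{ass} holds, and we put $X/U:=\Xcs\times_{\cZ}X^0$. The morphism $X\to X/U$ is affine, and Theorem \ref{thm:main}(1) gives (b).

Assume (b). Then $X/U$ is locally a cone over $X^0$, and $UX^0$ is the preimage of its vertex. The relative $\Proj$ of this cone is the quotient required in (c).

Assume (c). The dimension of $\widehat U$-orbits on $X\setminus UX^0$ is lower semicontinuous. It is also upper semicontinuous, being the fiber dimension of the quotient map. If the $\widehat U$-stabilizer of a geometric point $x$ surjects onto $\Gm$, then it contains a $U$-conjugate of $\Gm$, and $x\in UX^0$. So the $\widehat U$-stabilizers and the $U$-stabilizers have equal dimension on $X\setminus UX^0$. Hence $\delta$ is locally constant there, and Theorem \ref{thm:converse} gives (a).

(2) Let $\cL$ be the invertible sheaf whose sections are the semi-invariants of weight $\chi$. The filtration defined by $x$ and $\eta$ has $\mu^{\cL}=\langle\chi,\eta\rangle$. So Theorem \ref{thm:main}(2) and (A1) give all the assertions, apart from affineness of the quotient map. That map is the composite of an affine map to $\rho(\cX^{ss}(\cL))$ with $\pi_{\cL}$. It is therefore representable and adequately affine, hence affine \cite[Theorem 4.3.1]{Alper}.

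(3) One direction is Theorem \ref{thm:main}(2)(i). For the other, let $N\subset X$ be the zero set of the homogeneous $U$-invariants of positive $\lambda$-degree. Let $z\in X^0(k)$ have closed $L$-orbit, and give $N':=N\cap p^{-1}(Lz)$ its reduced structure. The orbit $Hz\subset N'$ is closed, since a non-empty boundary would contain a $\lambda$-fixed point, which would lie in $Lz$.

Suppose that $N'\ne Hz$. As $H$ is connected and solvable, the ideal of $Hz$ in $\cO(N')$ contains a non-zero semi-invariant $b$, say of weight $\chi$. It vanishes on the $\lambda$-fixed locus of $N'$, so $\langle\chi,\lambda\rangle>0$. A point $x\in N'(k)$ with $b(x)\ne0$ satisfies \eqref{eq:HM}. But all semi-invariants on $X$ of weight $\chi^m$, $m>0$, vanish on $N$. This contradicts the hypothesis.

Hence $N'=Hz$, and the fiber of $X\to\Spec\cO(X)^U$ through $z$ is $Uz$. As in the proof of $(c)\Rightarrow(a)$ in Theorem \ref{thm:converse}, $\delta$ is constant near $z$. The function $\delta$ is $H$-invariant, and every $H$-orbit closure contains such a point $z$. So $\delta$ is locally constant.
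\end{proof}

\subsection{Examples and Counterexamples}

Let $k$ be algebraically closed.

\begin{ex}[Equidimensional inertia that is not flat]\label{ex:nonflat}
Let $\operatorname{char}k=p>0$. Let $(x,y,z)\in U=\Ga^3$ act on the fiber of $X=\A^2\times\A^3$ over $(a,b)\in\A^2$ by translation by
$$(y^p-a^px,\ z^p-b^px,\ by-az).$$
Let $L=\Gm$ act with weights $(p,1,1)$ on $U$, with weights $(p,p,1)$ on $\A^3$, and trivially on $\A^2$. The stabilizer is isomorphic to $\Ga$ if $(a,b)\ne(0,0)$, and to $\Ga\times\alpha_p^2$ otherwise. So Theorem \ref{thm:nrgit} applies.

A flat closed subgroup of the stabilizer of relative dimension $1$ would equal the stabilizer wherever $(a,b)\ne(0,0)$. Its flat limits along the two axes would then be $\{y^p=z=0\}$ and $\{z^p=y=0\}$, which differ. So no such subgroup exists, and one cannot reduce to finite stabilizers by rigidifying.
\end{ex}

\begin{ex}[Condition (E2) cannot be omitted]\label{ex:nilpotent}
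Let $\operatorname{char}k=0$ and $X=\Spec k[x,\epsilon]/(\epsilon^2)$, with $\deg x=2$ and $\deg\epsilon=1$. Let $H=\Ga\rtimes\Gm$, where $u\in\Ga$ has degree $1$ and acts by $x\mapsto x+u\epsilon$. Then $\delta=1$ everywhere. For the identity character of $\Gm$, the ring of semi-invariants is the kernel $k\oplus\epsilon k[x]$ of $\epsilon\,\partial/\partial x$. This ring is not finitely generated and its $\Proj$ is empty, although the point $x=1$ is $\Theta$-stable.
\end{ex}

\begin{ex}[A condition at semistable points does not suffice]\label{ex:ssonly}
Let $\operatorname{char}k=0$, and let $X$ be the space of polynomials $F(x)$ of degree at most $4$. Let $H$ be the group of transformations $F(x)\mapsto cF(bx+u)$. The cocharacter $\lambda$ given by $(c,b)=(\tau^5,\tau^{-1})$ contracts $X$ to $0$, and contracts the group $U$ of translations to the identity. The center is $B\Gm^2$. Take $\chi=c^2b^3$.

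Every cocharacter of $H$ is $U$-conjugate to one of the form $(c,b)=(\tau^\alpha,\tau^\beta)$. The latter acts on $x^i$ with weight $\alpha+i\beta$, and its pairing with $\chi$ is $2\alpha+3\beta$. So $F$ is $\Theta$-semistable if and only if, for each $u$, the number $3/2$ lies between the least and the greatest exponent occurring in $F(x+u)$. Equivalently, $\deg F\ge2$ and $F$ has no multiple root. All such $F$ are $\Theta$-stable and have trivial $U$-stabilizer. However, $(x^2-1)(1-\epsilon x)^2$ is $\Theta$-semistable only for $\epsilon=0$. So the $\Theta$-semistable locus is not open.

Assuming openness does not repair the statement. For polynomials of degree at most $3$, the $\Theta$-semistable locus is the complement of the discriminant of binary cubics, and its quotient stack has dimension $1$. The semi-invariants of weight $\chi^m$ are the $\mathrm{SL}_2$-invariants of degree $2m$, which are multiples of powers of the discriminant. So $X(\cL)$ is a point, and is not a coarse moduli space of the stable locus.
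\end{ex}

\end{document}
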